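# Hydrodynamic Lyapunov modes in coupled map lattices with sign-changing couplings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hydrodynamic Lyapunov modes (HLMs) have been seen numerically in the covariant and orthogonal Lyapunov vectors (CLVs, OLVs) of lattices coupled through the skewed tent map. We prove their existence for small nonzero values of the map parameter $r$. The linearized couplings then take both signs, and the Hamiltonian lattice is not uniformly hyperbolic. For system sizes from $r^{-3}$ up to $\Lambda=r^{-c_0/\sqrt r}$, the CLVs of the smallest exponents are plane waves up to a spectral weight $O(r)$. The dispersion is linear in the Hamiltonian lattice and quadratic in the noisy dissipative one, with explicit coefficients. The Hamiltonian slope is obtained exactly to first order in $r$. CLVs and OLVs agree asymptotically for positive exponents and become perpendicular for negative ones. For the exact tangent dynamics these results hold over times of order $\Lambda^4$. They hold for infinite time if the tangent matrices carry random errors, which may be as small as $e^{-\Lambda}$.

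## I. Introduction

A chaotic system with many degrees of freedom amplifies perturbations at many different rates. When it has a continuous symmetry, the slowest perturbations can form long waves. These HLMs were discovered in hard-particle fluids [1], and they offer a link between microscopic instability and collective motion.

For coupled map lattices, Yang and Radons found a linear relation between exponent and wave number in the Hamiltonian case and a quadratic one in the dissipative case [2]. They related the quality of the modes to hyperbolicity [3]. Using the algorithm of Ginelli et al. [4], they then showed numerically that the modes and both dispersion laws persist when OLVs are replaced by CLVs [5]. Their analytical treatment covers the Hamiltonian tent lattice at $r=0$, where the Jacobian is constant. Covariant modes have also been computed for hard disks [6] and anharmonic chains [7].

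The closest theory is that of Eckmann and Gat [8]. They derive HLMs in the OLVs of products of independent random matrices whose couplings have one sign and are bounded away from zero. There are also kinetic theories for hard particles [9] and approximations based on the eigenvectors of the coupling matrix [10]. None of these controls the tent lattice at $r>0$, whose couplings change sign and are generated by the dynamics.

Sections II and III introduce the vectors and the models. We then answer four questions:

1. Are the slow CLVs plane waves (Sec. IV)?
2. What is their dispersion relation (Sec. V)?
3. How close are they to the OLVs (Sec. VI)?
4. How are conjugate vectors related (Sec. VII)?

Section VIII treats the exact tangent dynamics, and the proofs are in the appendices. They use the classical method of monotone quadratic forms [11] and the noise regularization of Ref. [12].

## II. Definition of CLVs and OLVs

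Let $\xi_{t+1}=M_t\xi_t$ be the tangent dynamics along a stationary trajectory. Let $U_g$ and $S_g$ be the sums of the Oseledec subspaces with exponents above and below $g$. If $g^-<g^+$ enclose exactly two exponents, their CLVs and their (backward) OLVs span the planes [4,13]
$$E=U_{g^-}\cap S_{g^+},\qquad O=U_{g^-}\cap U_{g^+}^{\perp}.\tag{1}$$
We work with planes because each wave number carries a sine and a cosine. The distance between two subspaces is the norm of the difference of their orthogonal projectors.

On a ring of $N$ sites put $k_j=2\pi j/N$. Let $W_j$ be the span of $\cos k_jl$ and $\sin k_jl$, and $P_j$ the projector onto it. Then $\|P_jq\|^2/\|q\|^2$ is the instantaneous normalized structure factor of a profile $q$ at $\pm k_j$.

Infinite-time quantities will refer to the matrices
$$A_t=M_t+\sigma\Xi_t .\tag{2}$$
The $\Xi_t$ are standard Gaussian matrices conditioned on $\|\Xi_t\|\le N$, independent of each other and of the trajectory. They model a finite precision $\sigma$ of the tangent calculation and do not affect the trajectory.

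## III. Models

With all variables taken modulo 1 and $x^l=u^{l+1}-u^l$, the lattices are
$$v^l_{t+1}=v^l_t+\epsilon[f(x^l_t)-f(x^{l-1}_t)],\qquad u^l_{t+1}=u^l_t+v^l_{t+1},\tag{H}$$
$$u^l_{t+1}=u^l_t+\epsilon[f(x^l_t)-f(x^{l-1}_t)]+\zeta^l_t .\tag{D}$$
Here $f(x)=x/r$ on $(0,r]$ and $f(x)=(1-x)/(1-r)$ on $(r,1)$.

Model (H) is deterministic and carries its invariant Lebesgue measure. In (D) we have added to the model of Ref. [5] independent, identically distributed kicks $\zeta^l_t$ with density at most $K$, and we take any stationary state. Since $K$ is arbitrary, the kicks may be weak. For (H) set $K=1$.

Call a bond *steep* if $x^l_t\in(0,r]$, and let $\chi^l_t$ be the indicator of this event. Write $q=\delta u$, $p_t=q_t-q_{t-1}$, $(\nabla q)^l=q^{l+1}-q^l$ and $a=\epsilon/(1-r)$. The tangent equations are
$$\left.\begin{array}{ll}\text{(H)}&p_{t+1}-p_t\\ \text{(D)}&p_{t+1}\end{array}\right\}=a\nabla^T\nabla q_t+F_t,\qquad F_t=\nabla^Ts_t,\quad s_t=-\frac ar\chi_t\nabla q_t.\tag{3}$$
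The tangent vector is $\xi=(q,p)$ in (H) and $\xi=q$ in (D). Uniform perturbations decouple, so all matrices act on vectors with zero spatial sum.

The limit $r\to0$ is singular. A steep bond has stiffness $-\epsilon/r$ in place of $a$. In (H) the mean stiffness is therefore exactly zero, and its variance diverges as $r\to0$. Moreover, $u^l=l/N$, $v=0$ is a fixed point of (H), and all its bonds are steep if $N>1/r$. Its longest mode is elliptic once $\sin^2(\pi/N)<r/\epsilon$. Large lattices are thus not uniformly hyperbolic.

**Range of validity.** Fix $\epsilon>0$, $K$, and a number $n$ of wave numbers. Constants depend only on these unless indicated otherwise. Theorems 1–4 assert that there are $c_0,b,r_0>0$ such that, with $\Lambda=r^{-c_0/\sqrt r}$ and
$$0<r<r_0,\qquad r^{-3}\le N\le\Lambda,\qquad e^{-\Lambda}\le\sigma\le N^{-b},\tag{4}$$
their conclusions hold at any given time with probability at least $1-1/\Lambda$. In (H) a typical time step then has about $rN\ge r^{-2}$ steep bonds.

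## IV. Existence of covariant HLMs

Group the smallest positive exponents into consecutive pairs $i=1,\dots,n$, starting from zero. In (H), label the negative pairs $i=-1,\dots,-n$ in the same way. Let $E_i$ and $O_i$ be their planes (1), and write $j=|i|$.

**Theorem 1.** *In (D) all exponents are positive. In (H) half are positive and half negative. Every vector in $E_i$ satisfies*
$$\|q-P_jq\|^2\le Cr\|q\|^2.\tag{5}$$

Thus each of these CLVs is a wave at a single instant, without time averaging.

The reason is that a very stiff bond acts as a rigid link, whatever the sign of its stiffness. The force it exerts does almost no work. This fails only for runs of order $r^{-1/2}$ adjacent steep bonds, whose rarity produces the scale $\Lambda$. A related effect is known for periodic inclusions of large negative conductivity [14].

## V. Dispersion relations

Put $\nu=1/2$ for (H) and $\nu=1$ for (D).

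**Theorem 2.** *Both exponents of pair $i$ satisfy*
$$\lambda=\operatorname{sgn}(i)\,(\epsilon k_j^2)^\nu\,[1+O(r)].\tag{6}$$
*For (H), and for (D) with uniformly distributed kicks,*
$$\lambda=\operatorname{sgn}(i)\,(\epsilon k_j^2)^\nu\left[1+\nu\Big(1+\frac1G\Big)r+o(r)\right],\tag{7}$$
$$G_{\rm H}=\frac2\pi\arctan\sqrt\epsilon,\qquad G_{\rm D}=1-\frac1{\sqrt{1+4\epsilon}}.$$
*The remainder in (7) is $o(r)$ in mean absolute value, uniformly in the range (4).*

Equation (6) establishes the two dispersion classes. Equation (7) shows that steep bonds increase the exponents, although their stiffness has the opposite sign. For the coupling $\epsilon=1.3$ of Ref. [5], the Hamiltonian slope is $\sqrt\epsilon\,(1+1.42\,r+\dots)$.

The term $1/G$ has the form of the single-bond correction in dilute resistor networks [15], with time as the second lattice direction. For (H) we derive it without any mixing assumption.

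## VI. Significance of HLMs in CLVs and OLVs

**Theorem 3.** *For $1\le j\le n$, the distance between $E_j$ and $O_j$ is at most $C\sqrt r$ in (D) and $C\sqrt{r\ln N}$ in (H).*

In the range (4) we have $r\ln N\le c_0\sqrt r\ln(1/r)\to0$. The structure factors of both sets of vectors therefore peak at $k_j$, with normalized heights tending to one. This proves, for small $r$, the agreement reported in Ref. [5].

## VII. Conjugate pairs in the Hamiltonian lattice

**Theorem 4.** *In (H), both $E_j$ and $E_{-j}$ lie within $C\sqrt r$ of $W_j\times\{0\}$, whereas $O_{-j}$ lies within $C\sqrt{r\ln N}$ of $\{0\}\times W_j$. Over $N$ consecutive steps, a solution in $E_i$ obeys*
$$\sum_t\|p_t-\lambda q_t\|^2\le Cr\lambda^2\sum_t\|q_t\|^2,\tag{8}$$
*where $\lambda$ is either exponent of the pair.*

Conjugate covariant planes thus nearly coincide, and their small momentum parts have opposite signs. On the negative branch, CLVs and OLVs are almost perpendicular.

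## VIII. Exact tangent dynamics

**Theorem 5.** *Let $\sigma=0$, with $r$ and $N$ as in (4). With probability at least $1-1/\Lambda$, the tangent dynamics on $|t|\le\Lambda^4$ has covariant splittings $U_g\oplus S_g$ that obey the domination bound (B9) below. On this event Theorems 1–4 hold for the planes (1), with the exponents replaced by growth rates over the interval.*

By (B9), forward iteration attracts subspaces complementary to $S_g$ to $U_g$. Backward iteration does the same with the roles exchanged. The relaxation time is $O(N^{2\nu})$, much shorter than the interval. These are therefore the planes that the usual algorithms [4,13] approach.

## IX. Conclusion and discussion

For the skewed tent map at small $r>0$, we have proved the existence of covariant HLMs, both dispersion laws, the agreement of CLVs with OLVs, and the relation between conjugate modes. We have also obtained the first correction to the dispersion. The proofs need neither couplings of one sign nor uniform hyperbolicity.

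The results have limits. We have not evaluated $r_0$, so we do not claim that the value $r=0.15$ of Ref. [5] is covered. We do not treat the sinusoidal map, model (D) without kicks, or the limit $N\to\infty$ at fixed $r$. Infinite-time exponents at exactly $\sigma=0$ also remain open, because a rare long run could in principle exchange growing and decaying directions.

## Appendix A: Statistics and mechanics of steep bonds

For every proper subset $B$ of the bonds,
$$\mathbb P(\chi^l_t=1\text{ for all }l\in B)\le(Kr)^{|B|}.\tag{A1}$$
Indeed, the $u^l_t$ are independent with densities at most $K$, conditionally on the past in (D). The bonds of $B$ form open chains, and we integrate out their end sites one at a time.

Let $m=\lfloor\delta/\sqrt r\rfloor$, where $\delta\le1$ will be fixed in Appendix B. Call a pattern $\chi_t$ *admissible* if the lengths $\ell_\alpha$ of its maximal runs of steep bonds satisfy
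$$\max_\alpha\ell_\alpha\le m,\qquad\sum_\alpha\ell_\alpha^3\le4KrN.$$

The first condition fails with probability at most $N(Kr)^{m+1}$. For $\ell\le m$ we have $e^{\ell^3/m^2}\le1+\ell^3e^\ell/m^2$. Expanding the product over runs and applying (A1) gives
$$\mathbb E\big[e^{\sum\ell_\alpha^3/m^2};\ \max\ell_\alpha\le m\big]\le\exp\Big[\frac N{m^2}\sum_{\ell\ge1}\ell^3(eKr)^\ell\Big]\le e^{3KrN/m^2}.$$
With $c_0=\delta/24$ and $r$ small, Markov's inequality yields
$$\mathbb P(\chi_t\text{ inadmissible})\le N(Kr)^{m+1}+e^{-KrN/m^2}\le\Lambda^{-10}.\tag{A2}$$

Now take an admissible pattern. We have $F^l=s^{l-1}-s^l$, and $s$ vanishes on both sides of each run. Hence $|s^l|\le\sqrt{\ell_\alpha}\,\|F\|_\alpha$ on run $\alpha$, where the norm is taken over its $\ell_\alpha+1$ sites. Different runs have disjoint sites. If $\ell(l)$ is the length of the run containing $l$, it follows that
$$\sum_{l\text{ steep}}\frac{(s^l)^2}{\ell(l)^2}\le\|F\|^2,\qquad\sum_l|s^l|\le\sqrt{4KrN}\,\|F\|.\tag{A3}$$
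By (3), $\langle F,q\rangle=-(r/a)\|s\|^2$. Unit vectors of $W_j$ have entries of modulus at most $\sqrt{2/N}$. With $\kappa_j=2\sin(k_j/2)$ we obtain
$$|\langle F,q\rangle|\le\frac{\delta^2}a\|F\|^2,\qquad\|P_jF\|\le C\sqrt r\,\kappa_j\|F\|.\tag{A4}$$

Define the *censored* matrices $\bar M_t$ by setting $\chi_t=0$ in (3) whenever the pattern is inadmissible. The trajectory is unchanged. Appendices B–D concern $\bar M_t$, and Appendix E removes the censoring.

## Appendix B: Monotone forms and the splitting

### 1. Long waves

Define $\gamma_j>0$ by $2\cosh\gamma_j=2+a\kappa_j^2$ in (H) and by $e^{\gamma_j}=1+a\kappa_j^2$ in (D). Put $\gamma_{-j}=-\gamma_j$ and $\gamma=\gamma_1$. For $j\le n+1$,
$$\gamma_j=(ak_j^2)^\nu[1+O(N^{-2})].$$

For $j\le n$, let $z_j=P_jq$ and $\beta_j=1$ in (D). In (H) let
$$z_{\pm j}(t)=\pm P_j\frac{e^{\pm\gamma_j/2}q_t-e^{\mp\gamma_j/2}q_{t-1}}{2\sqrt{\sinh\gamma_j}},\qquad\beta_{\pm j}=\frac{\pm e^{\pm\gamma_j/2}}{2\sqrt{\sinh\gamma_j}},$$
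so that
$$P_jq=\frac{e^{\gamma_j/2}z_j+e^{-\gamma_j/2}z_{-j}}{\sqrt{\sinh\gamma_j}},\qquad P_jp=\frac{2\sinh(\gamma_j/2)}{\sqrt{\sinh\gamma_j}}(z_j-z_{-j}).\tag{B1}$$
Substitution in (3) gives, in both models,
$$z_i(t+1)=e^{\gamma_i}z_i(t)+\beta_iP_jF_t .\tag{B2}$$
With $\|z\|^2=\sum_i\|z_i\|^2$, we have $|\beta_i|\kappa_j\le C\sqrt\gamma$ and $\kappa_j\|P_jq\|\le C\sqrt\gamma\,\|z\|$.

### 2. Short waves

A hat denotes projection onto wave numbers above $k_n$. Define
$$\text{(H)}\quad h_t=\tfrac12(\|\hat q_t\|^2-\|\hat q_{t-1}\|^2),\qquad\mathcal E_t=a\|\nabla\hat q_t\|^2+\tfrac12\|\hat p_t\|^2+\tfrac12\|\hat p_{t+1}\|^2,$$
$$\text{(D)}\quad h_t=\tfrac12\|\hat q_t\|^2,\qquad\mathcal E_t=a\|\nabla\hat q_t\|^2+\tfrac12\|\hat p_{t+1}\|^2.$$
Equation (3) gives $h_{t+1}-h_t=\mathcal E_t+\langle F_t,\hat q_t\rangle$ and $\|\hat F_t\|^2\le C\mathcal E_t$. By (A4), $\|F\|\le2\|\hat F\|$. Therefore
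$$\|F_t\|^2\le C\mathcal E_t,\qquad\|\beta_iP_jF_t\|\le C\sqrt{r\gamma\mathcal E_t}.\tag{B3}$$
Writing $\hat q=q-\sum_{j\le n}P_jq$ and using (A4) again,
$$h_{t+1}-h_t\ge(1-C\delta^2)\mathcal E_t-C\sqrt{r\gamma\mathcal E_t}\,\|z(t)\|,\tag{B4}$$
where $C$ does not depend on $\delta$.

Next we claim that
$$\gamma_{n+1}|h_t+h_{t+1}|\le(1+C/N)\mathcal E_t.$$
In (H) the sum equals $\langle\hat q_t,\hat p_t+\hat p_{t+1}\rangle+\frac12(\|\hat p_{t+1}\|^2-\|\hat p_t\|^2)$, and $\gamma_{n+1}^2\|\hat q\|^2\le a\|\nabla\hat q\|^2$. The claim follows from $xy\le x^2+y^2/4$. In (D) the sum equals $\|\hat q_t\|^2+\langle\hat q_t,\hat p_{t+1}\rangle+\frac12\|\hat p_{t+1}\|^2$, and the claim follows from $\gamma_{n+1}\|\hat q\|^2\le a\|\nabla\hat q\|^2$.

Let $|g|\le\frac12(\gamma_n+\gamma_{n+1})$, so that $|g|/\gamma_{n+1}\le1-c$. We use the identity
$$e^{-g}h_{t+1}-e^gh_t=(h_{t+1}-h_t)\cosh g-(h_{t+1}+h_t)\sinh g.$$
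Fixing $\delta$ small and applying Young's inequality in (B4), we obtain
$$e^{-g}h_{t+1}-e^gh_t\ge c\,\mathcal E_t-Cr\gamma\|z(t)\|^2.\tag{B5}$$

### 3. The splitting

Call $0$ and $\pm\frac12(\gamma_j+\gamma_{j+1})$, $1\le j\le n$, the *thresholds*, keeping only the nonnegative ones in (D). Let $g_i^-<\gamma_i<g_i^+$ be the thresholds adjacent to $\gamma_i$. For any threshold $g$, (B2) and (B3) imply
$$\operatorname{sgn}(\gamma_i-g)\big[e^{-g}\|z_i(t+1)\|^2-e^g\|z_i(t)\|^2\big]\ge c\gamma\|z_i(t)\|^2-Cr\mathcal E_t.$$
Consider the nondegenerate quadratic forms
$$Q(\xi)=h+\sum_iw_i\operatorname{sgn}(\gamma_i-g)\|z_i\|^2,\qquad C_1r\le w_i\le\frac1{C_1r}.\tag{B6}$$
If $C_1$ is large, adding the weighted inequalities to (B5) absorbs all the error terms:
$$e^{-g}Q(\xi_{t+1})-e^gQ(\xi_t)\ge c\Big(\mathcal E_t+\gamma\sum_iw_i\|z_i(t)\|^2\Big).\tag{B7}$$
Let $Q_g$ be the form with unit weights. The definitions give $|Q_g(\xi)|\le CN\|\xi\|^2$, and (B7) gives
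$$e^{-g}Q_g(\xi_{t+1})-e^gQ_g(\xi_t)\ge c\max\{\gamma|Q_g(\xi_t)|,\ N^{-2}\|\xi_t\|^2\}.\tag{B8}$$

The matrices $\bar M_t$ have norm at most $C/r$. They are invertible: in (H) they are symplectic, and in (D) they increase the positive definite form $Q_0$.

Push a maximal positive subspace of $Q_g$ forward from time $-T$, and take a limit point as $T\to\infty$. This gives a space $U_g$ of solutions with $Q_g\ge0$ at all times. Pulling a maximal negative subspace backward gives a space $S_g$, of complementary dimension, with $Q_g\le0$ at all times.

By (B8), $|Q_g|\ge N^{-3}\|\xi\|^2$ on both spaces. The angle between them is therefore at least $N^{-C}$. Iterating (B8) gives, for any choice of time origin,
$$\|\xi_t\|\le N^Ce^{gt-c\gamma|t|}\|\xi_0\|\qquad(t\le0\text{ on }U_g,\quad t\ge0\text{ on }S_g).\tag{B9}$$
These are thus the spaces of Sec. II, and they are nested in $g$. Counting signatures shows that $E_i=U_{g_i^-}\cap S_{g_i^+}$ is a plane. The threshold $g=0$ gives the signs of the exponents in Theorem 1.

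For any weights allowed in (B6), $e^{-2gt}Q(\xi_t)$ is increasing. It tends to zero as $t\to-\infty$ on $U_g$ and as $t\to+\infty$ on $S_g$. Hence *every form (B6) is nonnegative on $U_g$ and nonpositive on $S_g$.*

## Appendix C: Shape and growth of the modes

### 1. CLVs

Take a solution in $E_i$. Choose $w_i=C_1r$ and the other weights equal to 1 or 2. The sign conditions at $g_i^-$ and $g_i^+$ give
$$\Big|h+\sum_{i'\ne i}w_{i'}\operatorname{sgn}(\gamma_{i'}-\gamma_i)\|z_{i'}\|^2\Big|\le C_1r\|z_i\|^2.$$
Changing one weight at a time and subtracting, we find
$$|h|+\sum_{i'\ne i}\|z_{i'}\|^2\le Cr\|z_i\|^2.\tag{C1}$$
Thus $Q_{g_i^\mp}=\pm\|z_i\|^2[1+O(r)]$. The monotonicity of these two forms implies
$$\|z_i(t')\|\le2e^{C\gamma|t'-t|}\|z_i(t)\|.\tag{C2}$$

Call $\tau=\lceil1/\gamma\rceil$ consecutive steps a *block*. On a block, $\|z_i\|$ varies by a bounded factor. Summing (B5) with $g=0$ and using (C1) gives
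$$\sum_{\rm block}\mathcal E_t\le Cr\|z_i\|^2.\tag{C3}$$
By (B3) and the Cauchy–Schwarz inequality, $\sum_{\rm block}\|\beta_iP_jF_t\|\le Cr\|z_i\|$. Equation (B2) now yields
$$\ln\frac{\|z_i(t+\tau)\|}{\|z_i(t)\|}=\gamma_i\tau+O(r).\tag{C4}$$

In (D), the bound (5) follows at once from (C1).

In (H), (C3) provides one time in each block at which $\|\hat q\|^2\le C\mathcal E/\gamma^2\le Cr\|z_i\|^2/\gamma$. In one step $\|\hat q\|^2$ changes by $2h=O(r\|z_i\|^2)$, so this bound holds throughout the block. Together with (B1) and (C1), this proves (5) and shows that $\|q\|^2$ is comparable to $\|z_i\|^2/\gamma$. The same equations give
$$\|p_t-\gamma_iq_t\|^2\le Cr\gamma^2\|q_t\|^2+C\mathcal E_t.$$
By (C3), $\|p\|^2\le Cr\|q\|^2$ at all times, so $E_{\pm j}$ lies within $C\sqrt r$ of $W_j\times\{0\}$.

In both models $\|\xi\|$ is now comparable to a fixed multiple of $\|z_i\|$, so (C4) proves (6). Summing the last inequality with the help of (C3) proves (8).

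### 2. OLVs

Let $g=g_j^+$. Since $U_{g_j^-}=E_j\oplus U_g$, Theorem 3 follows if $E_j$ is nearly orthogonal to $U_g$. By the preceding results, it suffices to bound $\|P_jq\|/\|q\|$ on $U_g$.

In (D), take $w_j=1/(C_1r)$ and the other weights equal to 1. Then $Q\ge0$ gives $\|P_jq\|^2\le C_1r\|q\|^2$.

In (H), direct calculation gives $Q_0(\xi_t)=\frac12(\|q_t\|^2-\|q_{t-1}\|^2)$. On $U_g$ we have $Q_0\ge Q_g\ge0$ and $\sum_{t\le0}Q_0(\xi_t)\le\frac12\|q_0\|^2$. At step $t$, $Q_0$ increases by at least $c\,\mathcal E_t$. Consequently
$$\sum_{t<0}|t|\,\mathcal E_t\le C\|q_0\|^2,\qquad Q_g(\xi_{-\tau})\le\frac{\|q_0\|^2}{2\tau}.$$
The second bound and (B7) give $\sum_{t<-\tau}e^{2g|t|}\mathcal E_t\le C\gamma\|q_0\|^2$.

Since $g>\gamma_j$, (B9) allows us to solve (B2) from $t=-\infty$:
$$\|z_{\pm j}(0)\|\le C\sqrt{r\gamma}\sum_{t<0}e^{\gamma_j|t|}\sqrt{\mathcal E_t}\le C\sqrt{r\gamma\ln N}\,\|q_0\|.$$
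The last step applies Cauchy–Schwarz separately to $|t|\le\tau$ and $|t|>\tau$. By (B1), $\|P_jq_0\|\le C\sqrt{r\ln N}\,\|q_0\|$, as required.

Finally, let $J(q,p)=(-p,q)$. The symplectic product of solutions in $U_g$ and $U_{-g}$ is constant, and by (B9) it tends to zero as $t\to-\infty$. Counting dimensions gives $U_{-g}=(JU_g)^\perp$ for every threshold. This yields the familiar pairing $O_{-j}=JO_j$ and the remaining statement of Theorem 4.

## Appendix D: First-order correction

### 1. Pairs of steep bonds

In the two cases covered by (7), any $N-1$ bond variables at one time are independent and uniform. For $y=(l,t)$ let $\pi_y=\mathbb P(\chi_0^0=\chi_t^l=1)\le r$. We claim that $\pi_y\le C_yr^2$ for each fixed $y\ne0$ and large $N$. This is clear for $t=0$, and for (D) with uniform kicks.

In (H), the bond variables at times $-1$ and $0$ on a proper arc are independent and uniform, and
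$$x^l_{t+1}=2x^l_t-x^l_{t-1}+\epsilon[f(x^{l+1}_t)-2f(x^l_t)+f(x^{l-1}_t)].$$
By stationarity and symmetry we may assume $t\ge1$ and $l+t\ne0$. Fix all initial variables on a sufficiently long arc except $x_0^{l+t}$. Along the edge of the light cone, $x_t^l$ is obtained from this variable by $t$ maps of the form $x\mapsto\epsilon f(x)+\text{const}$ modulo 1.

Since $f$ preserves the uniform distribution, each such map multiplies the maximum of a density by at most $\lceil\epsilon\rceil/\epsilon$. Hence $\pi_y\le(\lceil\epsilon\rceil/\epsilon)^tr^2$.

### 2. Growth over a block

For a solution in $E_i$ put
$$X_t=\nabla P_jq_t,\qquad Y_t=\nabla q_t-X_t,\qquad\phi_t=\chi_tX_t/\|X_t\|^2,$$
normalized so that $\|X_0\|=1$. Let $[\,\cdot,\cdot\,]$ be the scalar product averaged over $0\le t<\tau$. On this block $|\phi_t^l|\le C\chi_t^l/\sqrt N$. By (B3) and (C1)–(C3), the average of $\|Y\|^2+\|F\|^2$ over a block starting at time $t$ is at most $Cre^{C\gamma|t|}$.

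Expanding the logarithm in (B2) gives
$$\ln\frac{\|z_i(t+1)\|}{\|z_i(t)\|}=\gamma_i+e^{-\gamma_i}\beta_i\frac{\langle z_i,F_t\rangle}{\|z_i\|^2}+O\Big(\frac{r\gamma\mathcal E_t}{\|z_i\|^2}\Big).$$
In (H), $z_i$ equals $\sqrt{\sinh\gamma_j}\,P_jq$ up to a relative error $O(\sqrt r)$. In both models $\langle P_jq,F\rangle=\langle X,s\rangle$ and $\|X\|=\kappa_j\|P_jq\|$. Summation gives
$$\ln\frac{\|z_i(\tau)\|}{\|z_i(0)\|}=\gamma_i\tau\Big(1+\frac\nu a[\phi,s]\Big)+O(r^{3/2}).\tag{D1}$$

### 3. Response of a steep bond

Fix a small $\rho>0$. Let $\Phi$ be a spatial Fourier multiplier with a smooth even symbol $\varphi\in[0,1]$, equal to 1 for $|k|\le\rho$ and to 0 for $|k|\ge2\rho$.

Our solution grows at a rate at most $C\gamma$ in either time direction. For small $r$ this is less than the homogeneous rates at $|k|\ge\rho$. Solving (3) for these wave numbers therefore gives
$$a(1-\Phi)\nabla q=-\mathcal G*s.$$
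Here $s$ is extended periodically, and $\mathcal G$ is the kernel on $\mathbb Z^2$ with symbol
$$(1-\varphi(k))\frac{a\kappa^2}{a\kappa^2+\Omega},\qquad\kappa=2\sin\frac k2,\qquad\Omega_{\rm H}=2-2\cos\omega,\quad\Omega_{\rm D}=1-e^{\mathrm i\omega}.$$
The symbol is smooth in $k$ and analytic in $\omega$, so $|\mathcal G(l,t)|\le C_\rho e^{-c_\rho|t|}/(1+l^2)$.

Averaging the fraction over $\omega$ gives $\sqrt{a\kappa^2/(4+a\kappa^2)}$ in (H) and $a\kappa^2/(1+a\kappa^2)$ in (D). Their averages over $k$ are $\frac2\pi\arctan\sqrt a$ and $1-(1+4a)^{-1/2}$. Thus $\mathcal G(0)=G+O(\rho+r)$.

On steep bonds $a\nabla q=-rs$. Taking the product with $\phi$ and using $\Phi X=X$, we get
$$(\mathcal G(0)-r)[\phi,s]=a[\phi,X]+a[\Phi\phi,Y]-\sum_{y\ne0}\mathcal G(y)[\phi,s(\cdot-y)].\tag{D2}$$
We estimate the three terms in mean. All bounds hold with the supremum over solutions in $E_i$ taken inside the expectation.

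*First term.* For some phase $\alpha_t$,
$$\langle\phi_t,X_t\rangle=N^{-1}\sum_l\chi^l_t[1+\cos(2k_jl+\alpha_t)].$$
By pairwise independence and (A2), its mean deviation from $r$ is $O(\sqrt{r/N}+\Lambda^{-10})=O(r^2)$.

*Second term.* The kernel $\Psi$ of $\Phi^2$ satisfies $\Psi(0)\le C\rho$ and $\sum|\Psi|\le C_\rho$. Hence the bound
$$\|\Phi\phi_t\|^2\le\frac CN\sum_{l,l'}|\Psi(l-l')|\chi_t^l\chi_t^{l'}$$
has mean at most $C\rho r+C_\rho r^2$. By Cauchy–Schwarz the term is $O(\sqrt\rho\,r)+o(r)$.

*Third term.* The length $\ell$ of the run through a given bond satisfies $\mathbb E[\ell^2;\ell\ge2]\le Cr^2$. Cauchy–Schwarz and the first inequality of (A3) therefore give, for $y=(l,t)$,
$$\mathbb E\,|[\phi,s(\cdot-y)]|\le Ce^{C\gamma|t|}\sqrt{r(\pi_y+r^2)}.$$
After division by $r$, this is at most $Ce^{C\gamma|t|}$ and tends to zero for each fixed $y$. The sum is $o(r)$ by dominated convergence.

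Letting $r\to0$ and then $\rho\to0$ gives $[\phi,s]=ar/G+o(r)$ in mean. We insert this in (D1), average over blocks using stationarity, and use $a^\nu=\epsilon^\nu[1+\nu r+O(r^2)]$. This proves (7) for the censored dynamics.

## Appendix E: Inadmissible patterns

Let $T=\lceil\Lambda^4\rceil$. By (A2), $M_t=\bar M_t$ for all $|t|\le T$, except with probability $3\Lambda^{-6}$. This proves Theorem 5. For infinite time we compare both $\bar M_t$ and $A_t$ with $\bar A_t=\bar M_t+\sigma\Xi_t$.

### 1. Stability of the splitting

For large $b$, (B8) remains true for $\bar A_t$ with a smaller $c$. So $\bar A_t$ has spaces $\bar U_g$, $\bar S_g$ and planes $\bar E_i$, with the same dimensions as before and the bounds (B9).

Let $\Pi$ project onto $S_g$ along $U_g$. For a solution in $\bar U_g$, variation of constants gives
$$\Pi\xi_0=\sigma\sum_{t<0}\bar M_{-1}\cdots\bar M_{t+1}\,\Pi\,\Xi_t\xi_t.$$
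By (B9) this has norm at most $\sigma N^C\|\xi_0\|$. The analogous sum over $t\ge0$ treats $\bar S_g$. Hence $\bar U_g$, $\bar S_g$ and $\bar E_i$ lie within $\sigma N^C$ of their unperturbed counterparts.

The $E_i$ component of a solution in $\bar E_i$ thus obeys the unperturbed recursion up to a relative error $\sigma N^C$ per step. By (C2), the propagator on $E_i$ and its inverse are bounded over a block. On each block the solution therefore agrees with an unperturbed solution in $E_i$ up to a relative error $\sigma N^C$. We choose $b$ so that this is at most $N^{-2}$. Theorems 1–4 then hold for $\bar A_t$.

### 2. Exponents

We use the following result [16]. If a fixed $d\times d$ matrix is perturbed by independent centered Gaussians of variance $\sigma^2$, its least singular value $s_{\min}$ is at most $x$ with probability at most $2.35\sqrt d\,x/\sigma$.

Our conditioning on $\|\Xi_t\|\le N$ at most doubles probabilities. So, given the trajectory and any matrices $Z,Z'$ with $d$ orthonormal columns that are independent of $\Xi_t$,
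$$\mathbb P\big(s_{\min}(Z'^TA_tZ)\le x\big)\le Nx/\sigma.\tag{E1}$$
The same holds for $\bar A_t$. In particular these matrices have log-integrable inverses, and the Oseledec theorem applies.

We follow the gluing idea of Ref. [12]. Let $B,B'$ be invertible matrices independent of $\Xi_t$. Let $Z$ contain the leading $d$ left singular vectors of $B$, and $Z'$ the leading $d$ right singular vectors of $B'$. Then
$$|\det Z'^TA_tZ|\le\frac{\|\wedge^d(B'A_tB)\|}{\|\wedge^dB'\|\,\|\wedge^dB\|}\le N^d.$$
By (E1), the mean logarithm of this ratio is $O(N\ln(1/\sigma))=O(\Lambda^2)$. Replacing one factor $A_t$ of a product by $\bar A_t$ therefore changes the conditional mean of $\ln\|\wedge^d(\text{product})\|$ by $O(\Lambda^2)$.

Given the trajectory, the exponents are almost surely constant by the zero–one law. By $L^1$ convergence in the subadditive ergodic theorem, the sum of the first $d$ exponents is the growth rate of these conditional means.

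Replace the inadmissible factors one at a time. By (A2), corresponding exponents of $A_t$ and $\bar A_t$ differ by $O(\Lambda^{-8})$ in mean absolute value. They thus differ by at most $\Lambda^{-4}=o(r\gamma)$, except on a set of trajectories of probability $\Lambda^{-2}$. This proves Theorem 2 and the sign statement of Theorem 1. Outside that set, both sequences have the same number of exponents on each side of every threshold.

### 3. Vectors

Fix such a trajectory whose patterns are admissible for $|t|\le T$. Fix a threshold, and let $U^\sigma$, $S^\sigma$ be the corresponding spaces of $A_t$. The spaces $U^\sigma(t)$ and $\bar U(t)$ depend only on the noise before time $t$. The spaces $S^\sigma(t)$ and $\bar S(t)$ depend only on the noise from time $t$ on.

Apply (E1) with $x=e^{-2\Lambda}$ twice:

- at time $-T-1$, to frames of $U^\sigma(-T-1)$ and $\bar S(-T)^\perp$;
- at time $T$, to frames of $\bar U(T)$ and $S^\sigma(T+1)^\perp$.

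Except with probability $2Ne^{-\Lambda}$, the angle between $U^\sigma(-T)$ and $\bar S(-T)$ and the angle between $S^\sigma(T)$ and $\bar U(T)$ are both at least $e^{-2\Lambda}/N$.

Between these times $A_t=\bar A_t$. By (B9), for $|t|\le T/2$ the spaces $U^\sigma$ and $S^\sigma$ lie within $N^Ce^{2\Lambda-c\gamma T}$ of $\bar U$ and $\bar S$. This is smaller than $\sigma$, because $\gamma T\ge c\Lambda^2$. The comparison of part 1 therefore applies to the planes (1) of $A_t$. The exceptional probabilities sum to less than $1/\Lambda$, which completes the proofs of Theorems 1, 3 and 4. ∎
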